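\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gma}{G_{\mathrm{ma}}}
\newcommand{\Ggen}{G_{\mathrm{gen}}}

\title{Stochastic kinetic models: An exact graphical criterion\\ for global dynamic independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which conditional independences between species histories are implied by a stochastic reaction network. Bowsher (2010) gave a sufficient condition when the three sets of species partition the network and the reactions satisfy certain regularity conditions. Here the network and the sets $A,B,D$ are arbitrary, and one may condition on the internal history of $D$ itself. We construct a directed graph in which separation is necessary and sufficient for the independence to hold under all kinetics. A subgraph gives the exact criterion for mass-action kinetics. Outside the zero set of one nonzero polynomial in the rate constants and initial counts, the independences of a mass-action model are precisely the separations in that subgraph. The criterion can be checked in linear time, and it identifies the finest modular decomposition given $D$.
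\end{abstract}

\section{Introduction and summary}

A stochastic kinetic model (SKM) is a jump process for the numbers of molecules in a chemical reaction network. Write $\F^A_t$ for the internal history of a set $A$ of species up to time $t$. This paper concerns the \emph{global dynamic independence}
\begin{equation}\label{question}
\F_t^A\indep\F_t^B\mid\F_t^D\qquad\text{for all }t\ge0 ,
\end{equation}
and asks when it can be read from the list of reactions.

Bowsher \cite[Corollary 4.6]{B10} proved the following. Let $[A,B,D]$ be a partition of the species such that $D$ separates $A$ from $B$ in the undirected kinetic independence graph (KIG). Suppose that the SKM is \emph{standard}, and that the reactions changing both $A$ and $B$ are \emph{identified by consumption of reactants}. Then $\F^A_t\indep\F^B_t\mid\F^{D^*}_t$, where $\F_t^{D^*}$ also records which of $A$ and $B$ moved at each jump of $D$. A further condition gives $\F^{D^*}_t=\F^D_t$. The approach was carried to signalling networks and implemented in \cite{B11,MIDIA}.

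For counting processes without common jumps, Didelez \cite{D08} showed that separation in a moralized ancestral graph implies conditional independence of histories. Related Markov properties have since been obtained for composable processes by Niemiro \cite{N24}, and for interacting particle systems by Ganguly and Ramanan \cite{GR}. In these models one component jumps at a time, whereas a reaction typically changes several species. We know of no earlier criterion for reaction networks that is necessary as well as sufficient.

We give such a criterion. It requires no regularity conditions on the reactions. It applies to arbitrary $A,B,D$, so that any number of species may be hidden, and it covers both $\F^D_t$ and $\F^{D^*}_t$. Sufficiency (Theorem \ref{sound}) is proved by adapting the likelihood factorizations of \cite{B10,D08} to a new graph.

The main contribution is the converse (Theorem \ref{complete}). When separation fails, so does independence, already under mass-action kinetics and for generic rate constants and initial counts. This is the analogue for reaction networks of Meek's strong completeness theorem for Bayesian networks \cite{Meek}. In a Bayesian network the strength of each edge can be chosen freely. Under mass action a reaction has a single constant, which governs all its edges at all times. Edges cannot be switched off individually, and the contributions of different paths can cancel.

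Section 2 fixes the model, and Section 3 defines the graphs. Section 4 states the theorems and outlines the argument. Section 5 treats partitions and modules, and recovers Bowsher's result. Section 6 lists some remaining questions. Full proofs of the two theorems are in Appendix A.

\section{SKMs and observed counting processes}

A \emph{network} has species $\mathcal V=\{1,\dots,n\}$ and reactions $\mathcal M=\{1,\dots,M\}$. Reaction $m$ consumes $\alpha_m\in\mathbb N_0^n$ and produces $\beta_m\in\mathbb N_0^n$. Its jump is $S_m=\beta_m-\alpha_m$ and its reactants are $R[m]=\{i:\alpha_{im}>0\}$. Different reactions may have the same jump.

An \emph{SKM} on the network is a nonexplosive process
\[
X(t)=x+\sum_m S_mN_m(t)
\]
in $\mathbb N_0^n$. Here $x$ is deterministic, the counting processes $N_m$ have no common jumps, and $N_m$ has intensity $\lambda_m(X(t-))$. The \emph{propensity} $\lambda_m\ge0$ is any function of the levels of $R[m]$. The SKM has \emph{mass-action} kinetics if
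\begin{equation}\label{ma}
\lambda_m(x)=c_m\prod_i x_i(x_i-1)\cdots(x_i-\alpha_{im}+1),\qquad c_m>0 .
\end{equation}

\begin{definition}
An \emph{observation scheme} $\E$ is a family of disjoint nonempty subsets of $\mathcal M$, called \emph{classes}. A reaction is \emph{observed} if it belongs to a class, and \emph{silent} otherwise. Put $N_e=\sum_{m\in e}N_m$, $\lambda_e=\sum_{m\in e}\lambda_m$ and
\[
\G_t=\sigma(N_e(s):s\le t,\ e\in\E).
\]
\end{definition}

For $D\subseteq\mathcal V$, let $\E(D)$ group the reactions that change $D$ according to their jump $S^D_m$. Then $\G_t=\F^D_t$. Splitting each class further, according to which of $A$ and $B$ a reaction changes, gives a scheme $\E(D^*)$ with $\G_t=\F_t^{D^*}$ \cite[Definition 4.2]{B10}. From now on the scheme is arbitrary unless specified.

\section{Timing--choice graphs}

A jump of $N_e$ reveals when a reaction in $e$ occurred, but not which one. The graph represents these two features by different vertices.

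\begin{definition}\label{graph}
The \emph{timing--choice graph} $\Gma$ has a vertex for each species and each silent reaction, a \emph{timing vertex} $T_e$ for each class, and a \emph{choice vertex} $C_e$ for each class with $|e|\ge2$. For a species $i$, the edges are:
\begin{enumerate}
\item[(i)] for silent $m$, $i\to m$ if $\alpha_{im}>0$, and $m\to i$ if $S_{im}\ne0$;
\item[(ii)] $i\to T_e$ if $\alpha_{im}>0$ for some $m\in e$;
\item[(iii)] $C_e\to i$ if $m\mapsto S_{im}$ is not constant on $e$;
\item[(iv)] $i\to C_e$ if $m\mapsto\alpha_{im}$ is not constant on $e$.
\end{enumerate}
The graph $\Ggen$ is obtained by making every parent of $T_e$ a parent of $C_e$. Silent reactions and choice vertices are called \emph{noise vertices}. A species is \emph{free} if it has a parent.
\end{definition}

A species that is not free is an affine function of the $N_e$, so its history is contained in $\G_t$.

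\begin{definition}\label{sep}
Two species or timing vertices are \emph{linked} if some noise vertex has a directed path to each of them. Sets $A,B\subseteq\mathcal V$ are \emph{connected} if there is a sequence
\[
a,\ T_{e_1},\dots,T_{e_k},\ b\qquad(a\in A,\ b\in B,\ k\ge0)
\]
in which consecutive terms are linked. Otherwise they are \emph{separated}.
\end{definition}

This is a version of Pearl's $d$-separation \cite{Pearl} given the timing vertices, in which only noise vertices may act as common causes. A search that records the current vertex and the direction of travel decides it in time linear in the size of the graph.

\begin{example}
Consider $\varnothing\to b$, $b\to d$ and $b\to d+a$, with $D=\{d\}$. The last two reactions form one class $e$. The edges of $\Gma$ are $C_e\to a$, $b\to T_e$, and an edge from the first reaction to $b$. Hence $a$ and $b$ are separated, although they are adjacent in the KIG. Indeed, under mass action $a$ is obtained by tossing an independent coin at each jump of $d$. Under general kinetics the bias of the coin may depend on $b$. Correspondingly $\Ggen$ contains $b\to C_e$, and there $a$ and $b$ are connected.
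\end{example}

\section{Exact conditions for global dynamic independence}

\subsection{Preliminaries and plan of the argument}

Sufficiency rests on the following result.

\begin{lemma}[{\cite[Lemma 4.1]{B10}}]\label{factor}
Suppose that $\F^1\indep\F^2\mid\F^3$ under $\tilde{\mathsf P}$. Suppose also that on $\F^1\vee\F^2\vee\F^3$ the probability $\mathsf P$ has density $\psi_1\psi_2$ with respect to $\tilde{\mathsf P}$, where $\psi_j\ge0$ is $\F^j\vee\F^3$-measurable. Then $\F^1\indep\F^2\mid\F^3$ under $\mathsf P$.
\end{lemma}

Necessity is proved in three stages. First, independence over short time intervals forces certain polynomials in $(c,x)$ to vanish, so it is enough to show that one of them is not the zero polynomial.

Second, if they were all zero, we could extract their leading terms for large molecule numbers. This gives an identity for the Hamilton--Jacobi equation of chemical kinetics \cite{KMK,DMRH}, in which the observed jumps appear as freely chosen controls.

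Third, we show that this identity is incompatible with connection. Varying the controls shows that, in a smallest counterexample, every connecting walk visits every vertex. A linear expansion then produces a product of integral operators, one for each link. Such a product can vanish even though its factors do not, because a factor may have finite rank. We show that this can occur only in the presence of a silent reaction that changes one of its own reactants. The resulting feedback is used to remove the cancellation.

\subsection{The independence theorems}

Fix a network, a scheme $\E$ and sets $A,B\subseteq\mathcal V$.

\begin{theorem}\label{sound}
If $A$ and $B$ are separated in $\Ggen$, then $\F_t^A\indep\F_t^B\mid\G_t$ for every SKM on the network and every $t\ge0$. If they are separated in $\Gma$, the same holds for every mass-action SKM.
\end{theorem}

\begin{theorem}\label{complete}
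Suppose that $A$ and $B$ are connected in $\Gma$. There is a nonzero polynomial $\Pi(c,x)$ such that, for every mass-action SKM with $\Pi(c,x)\ne0$, the relation $\F_t^A\indep\F_t^B\mid\G_t$ fails for all sufficiently small $t>0$.

It is enough that \eqref{ma} hold at the states within $K$ jumps of $x$, where $K$ does not depend on $(c,x)$. If the propensities are bounded on the reachable states, the relation fails for all $t>0$ outside a discrete set.
\end{theorem}

The clause about $K$ allows the propensities to be truncated, so the theorem has content even for networks that explode under mass action. The two theorems combine as follows.

\begin{corollary}\label{main}
For every network the following hold.
\begin{enumerate}
\item[(i)] The relation $\F_t^A\indep\F_t^B\mid\G_t$ holds for all $t$ and all SKMs if and only if $A$ and $B$ are separated in $\Ggen$.
\item[(ii)] There is a nonzero polynomial $\Pi(c,x)$ such that every mass-action SKM with $\Pi(c,x)\neq0$ satisfies, simultaneously for all $A$, $B$ and $\E$,
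\[
\F_t^A\indep\F_t^B\mid\G_t\ \text{ for all }t\quad\Longleftrightarrow\quad A\text{ and }B\text{ are separated in }\Gma .
\]
\end{enumerate}
In particular, the scheme $\E(D)$ gives the exact criterion for \eqref{question}.
\end{corollary}

\begin{proof}
For (ii), multiply the finitely many polynomials supplied by Theorem \ref{complete}.

For necessity in (i), put $\alpha^*=\max_{i,m}\alpha_{im}$ and replace each positive $\alpha_{im}$ by $\alpha^*+m$, keeping the jumps $S_m$. The reactant sets are unchanged, and the graph $\Gma$ of the new network is the graph $\Ggen$ of the old one. Choose $(c,x)$ as in Theorem \ref{complete} for the new network, and truncate its propensities at a large constant. The result is an SKM on the original network for which independence fails.
\end{proof}

\subsection{Exceptional parameter values}

The initial states with $\Pi(\cdot,x)\equiv0$ lie in a proper algebraic set, and so have density zero in $\mathbb N_0^n$. For every other initial state, the excluded rate constants form a Lebesgue null set. Neither exception can be removed.

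\begin{example}
Consider $\varnothing\to h_1+h_2+b$, $h_1\to h_1+d+a$ and $h_2\to h_2+d$, with $D=\{d\}$. Then $a$ and $b$ are connected in $\Gma$. If $h_1$ and $h_2$ start at the same level, however large, they remain equal. Each jump of $d$ then produces $a$ with a constant probability, and \eqref{question} holds for all $c$.
\end{example}

\begin{example}
Consider $h_1\to h_2+a$, $h_1\to h_1+b$ and $h_2\to h_2+b$, with $D=\varnothing$. Again $a$ and $b$ are connected. If the last two rate constants are equal, then for every $x$ the jumps of $b$ form a Poisson process independent of $a$.
\end{example}

\section{Partitions and modularity}

When no free species is hidden, separation is a local property. Call two free species \emph{neighbors} if both are adjacent to the same timing vertex, or to the same noise vertex having at least one child. The next statement applies to either graph.

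\begin{proposition}\label{local}
Let $A$ and $B$ be disjoint, and let $A\cup B$ contain every free species. Then $A$ and $B$ are separated if and only if no species of $A$ is a neighbor of a species of $B$.
\end{proposition}

\begin{proof}
On the directed paths that make up a connection, every species is free and every noise vertex has a child. Successive species along the connection are therefore neighbors, and at some point they pass from $A$ to $B$.

Conversely, let $a\in A$ and $b\in B$ be neighbors. If both are parents of $T_e$, then each is linked to $T_e$, because each has a parent. Otherwise both are adjacent to a noise vertex $u$ with a child $i$, and we may suppose $i\in A$. If $u\to b$, then $u$ links $i$ and $b$. If $b\to u$, then any parent of $b$ links them.
\end{proof}

By Theorem \ref{sound}, the connected components of the neighbor relation have mutually independent histories given $\G_t$. By Corollary \ref{main}, no component can be split into two conditionally independent parts, either for all kinetics (using $\Ggen$) or for generic mass-action kinetics (using $\Gma$). These components are thus the finest modules given the observations.

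To recover \cite[Corollary 4.6]{B10}, take the scheme $\E(D^*)$ and the graph $\Ggen$. Appendix A of that paper shows that its hypotheses have three consequences:
\begin{itemize}
\item a reaction changing both $A$ and $B$ forms a class by itself and has all its reactants in $D$;
\item a reaction changing neither forms a class by itself and does not have reactants in both;
\item a reaction changing only one of $A$ and $B$ has no reactant in the other.
\end{itemize}
No vertex is then adjacent to both $A$ and $B$, and Proposition \ref{local} applies.

\section{Directions for further work}

We have not described the zero set of $\Pi$. For a prescribed initial state, particularly one with small counts, further independences arise from reactions that can never occur, so an exact criterion would have to involve reachability. Also, for unbounded propensities Theorem \ref{complete} gives dependence only over short time intervals. This suffices to refute \eqref{question}, but it would be useful to know whether the dependence persists for every $t>0$.

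\appendix
\section{Proofs of the independence theorems}

\subsection{Proof of Theorem \ref{sound}}

For $m\in e$ we can write $\lambda_m=\lambda_e\pi_m$, where $\pi_m\ge0$ depends only on the parents of $C_e$. For $\Ggen$ take $\pi_m=\lambda_m/\lambda_e$, with $0/0=0$. For $\Gma$, first cancel from this ratio the factors of \eqref{ma} for which $\alpha_{im}$ is constant on $e$.

Let $Y_1$ consist of $A$ and the timing vertices that can be reached from $A$ by successive links through timing vertices. Let $Y_2$ consist of $B$ and all other timing vertices. Let $U_j$ be the set of noise vertices with a directed path to $Y_j$. Separation implies $U_1\cap U_2=\varnothing$. Let $V_j$ be the set of free species that belong to $Y_j$ or have a directed path to it. All parents of a species in $V_j$ lie in $U_j$. All free parents of a vertex in $U_j$, or of a timing vertex in $Y_j$, lie in $V_j$.

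Put $U=U_1\cup U_2$, and let $N'$ be the counting process with the following components: $N_m$ for each silent $m\in U$; $N_m$ for each $m\in e$ with $C_e\in U$; and $N_e$ for every other class. Let $\mathcal H^j_t$ be the history of the components that come from $U_j$. The path of every species that is in $V_j$ or is not free is $\mathcal H^j_t\vee\G_t$-measurable.

In particular, the intensities of $N'$ are functions of its own past. Let $\tilde{\mathsf P}$ make its components independent unit-rate Poisson processes. By the likelihood formula for nonexplosive counting processes \cite{Jac}, the law of $N'$ on $[0,t]$ has $\tilde{\mathsf P}$-density proportional to
\[
\prod_{m\in U\text{ silent}}\mathcal L_m\ \prod_{e\in\E}\mathcal L_e\ \prod_{C_e\in U}\Bigl\{\prod_{m\in e}\ \prod_{s\le t:\,\Delta N_m(s)=1}\pi_m(X(s-))\Bigr\},
\]
where
\[
\mathcal L_\bullet=\exp\Bigl\{-\int_0^t\lambda_\bullet(X(s))\,ds\Bigr\}\prod_{s\le t:\,\Delta N_\bullet(s)=1}\lambda_\bullet(X(s-)).
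\]
The factor belonging to $m\in U_j$, to $T_e\in Y_j$ or to $C_e\in U_j$ is $\mathcal H^j_t\vee\G_t$-measurable.

Under $\tilde{\mathsf P}$, the $\sigma$-fields $\mathcal H_t^1$, $\mathcal H_t^2$ and the history of the remaining components are independent. Each $N_e$ is measurable with respect to one of the three, so $\mathcal H_t^1\indep\mathcal H_t^2\mid\G_t$. Lemma \ref{factor} transfers this relation to the SKM. Finally, $\F^A_t\subseteq\mathcal H_t^1\vee\G_t$ and $\F^B_t\subseteq\mathcal H_t^2\vee\G_t$. \qed

\subsection{Proof of Theorem \ref{complete}: polynomial identities}

Fix connected species $a\in A$ and $b\in B$. With the propensities \eqref{ma}, define operators on polynomials by
\begin{align*}
L_0F(x)&=\sum_{m\text{ silent}}\lambda_m(x)F(x+S_m)-\sum_{m\in\mathcal M}\lambda_m(x)F(x),\\
L_eF(x)&=\sum_{m\in e}\lambda_m(x)F(x+S_m).
\end{align*}
These are the adjoints of the usual unnormalized filtering operators; see, for example, \cite{RY}. Introduce two further letters $\mathsf a,\mathsf b$, with $L_{\mathsf a}F=x_aF$ and $L_{\mathsf b}F=x_bF$. We regard each as a class containing one fictitious reaction, which has zero jump and does not enter $L_0$.

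For a word $w=w_1\cdots w_q$ over $\{0,\mathsf a,\mathsf b\}\cup\E$, put $Z_w=O_1\cdots O_q1$. Here $O_j=\exp(\tau_jL_0)$ if $w_j=0$, and $O_j=L_{w_j}$ otherwise. Thus $Z_w$ is a formal power series in the $\tau_j$ whose coefficients are polynomials in $(c,x)$. Writing $w\setminus\mathsf a$ for $w$ with every $\mathsf a$ deleted, and similarly for the other deletions, put
\[
\Delta_w=Z_wZ_{w\setminus\mathsf{ab}}-Z_{w\setminus\mathsf a}Z_{w\setminus\mathsf b}.
\]

\begin{lemma}\label{short}
If $\Delta_w\ne0$ for some $w$, then the conclusions of Theorem \ref{complete} hold.
\end{lemma}

\begin{proof}
By merging and inserting zeros we may assume that $w=0o_10\cdots o_q0$ with $o_j\ne0$. Let $\Pi$ be a nonzero coefficient of $\Delta_w$, belonging to a monomial of degree $r_0$, and put $K=r_0+q$. The coefficients of degree at most $r_0$ involve only propensities within $K$ jumps of $x$. Fix $(c,x)$ with $\Pi(c,x)\ne0$. Let $\Delta^{(r)}$ be the lowest nonzero homogeneous part of $\Delta_w$ at $(c,x)$, so that $r\le r_0$.

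Take the durations to be $t(s_{j+1}-s_j)$, where $0=s_0<s_1<\dots<s_{q+1}=1$. Fix the $s_j$ belonging to the letters $\mathsf a,\mathsf b$ so that $\Delta^{(r)}$ is not identically zero in the remaining $s_j$, of which there are $q'$, say. Put
\[
F=\prod_{o_j=\mathsf a}X_a(ts_j),\qquad F'=\prod_{o_j=\mathsf b}X_b(ts_j),
\]
both truncated at a level that cannot be reached in $K$ jumps. Consider the event that the observed jumps in $(0,t]$ are exactly those listed in $w$, in that order. On this event let $\zeta[\Psi]$ be the density of their times, weighted by a random variable $\Psi$. Conditional independence at time $t$ implies
\begin{equation}\label{cross}
\zeta[FF']\,\zeta[1]-\zeta[F]\,\zeta[F']=0\quad\text{almost everywhere}.
\end{equation}

By the Markov property, paths with at most $r$ silent jumps contribute to the four densities analytic functions of the durations. These agree with the four series $Z$ through degree $r$. All other paths in the event have at least $q'+r+1$ jumps. Their probability is $O(t^{q'+r+1})$, since only finitely many states can be reached in a bounded number of jumps. Their contribution to each density therefore has $L^1$ norm $O(t^{r+1})$ as a function of the remaining $s_j$.

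It follows that $t^{-r}$ times the left side of \eqref{cross} converges in measure to a nonzero polynomial as $t\downarrow0$. Hence \eqref{cross} fails for all small $t$. When $q'=0$ the same argument applies to numbers rather than functions.

If the propensities are bounded, $F$ and $F'$ need no truncation. The series $Z$, formed with the actual propensities, are then entire and equal the densities. For a fixed vector $(s_j)$ at which $\Delta^{(r)}\neq0$, the left side of \eqref{cross} is a nonzero entire function of $t$. Away from its zeros, \eqref{cross} fails by continuity in the $s_j$.
\end{proof}

\subsection{Proof of Theorem \ref{complete}: a controlled Hamiltonian system}

Introduce parameters $h_i\in[0,1]$ for species, $v_m\in[0,1]$ for silent reactions, $v_e\in[0,1]$ for classes, and a probability vector $(\varpi_m)_{m\in e}$ on each class. Put $v_m=v_e\varpi_m$ for $m\in e$. For $(\xi,p)$ near $0\in\mathbb R^{2n}$ define
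\begin{gather*}
\rho_m=\prod_i(1+h_i\xi_i)^{\alpha_{im}},\qquad\mu_m=v_m\rho_m,\qquad\mu_e=\sum_{m\in e}\mu_m,\\
H_0=\sum_{m\text{ silent}}\mu_m\mathrm e^{S_m\cdot p}-\sum_{m\in\mathcal M}\mu_m,\qquad
H_e=\log\sum_{m\in e}\varpi_m\rho_m\mathrm e^{S_m\cdot p}.
\end{gather*}
A \emph{terminal} is a pair $(y,\nu)\in\mathbb R^n\times\mathbb R^n$, identified with the function
\[
\ell(\xi,p)=\sum_iy_i\log(1+h_i\xi_i)+\nu\cdot p .
\]
Given terminals $\ell,\ell'$ and controls $n_0,(n_e),\eta,\theta\in L^\infty[0,1]$, put
\[
H=n_0H_0+\sum_en_eH_e+\eta\ell+\theta\ell'
\]
and consider the equations
\begin{equation}\label{bvp}
\xi(t)=\int_0^t\nabla_pH\,ds,\qquad p(t)=\int_t^1\nabla_\xi H\,ds .
\end{equation}
For controls in a small ball, the contraction principle gives a unique small solution, analytic in the parameters and controls. By compactness, one ball serves for all parameter values.

Let $\mathcal A(\eta,\theta)=\int_0^1(H-p\cdot\dot\xi)\,dt$ be the action of this solution. Since \eqref{bvp} expresses stationarity of the action, the derivative of $\mathcal A$ with respect to a control at time $t$ is the function multiplying that control in $H$, evaluated at $(\xi(t),p(t))$.

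Below, $\partial_\eta$ and $\partial_\theta$ denote directional derivatives at $\eta=\theta=0$. Call $\ell,\ell'$ \emph{uncoupled} if $\partial_\eta\partial_\theta\mathcal A=0$ for all directions, all parameters and all small $n_0,(n_e)$. This relation is symmetric, and it is equivalent to $\partial_\theta\,\ell(\xi(t),p(t))\equiv0$.

\begin{lemma}\label{wkb}
If $\Delta_w=0$ for every $w$, then $\ell_a=\log(1+h_a\xi_a)$ and $\ell_b=\log(1+h_b\xi_b)$ are uncoupled.
\end{lemma}

\begin{proof}
The identities are polynomial, so we may substitute $x=z/\eps$ and replace $c_m$ by $c_m\eps^{|\alpha_m|-1}$. Then $\lambda_m=\eps^{-1}\lambda_m^\eps(z)$, where $\lambda^\eps_m$ is a polynomial in $(z,\eps)$ and $\lambda_m^0=c_mz^{\alpha_m}$. We may also multiply every $L_o$ with $o\ne0$ by $\eps$. Put
\[
D_mV=\frac{V(z+\eps S_m)-V(z)}{\eps}=\int_0^1S_m\cdot\nabla V(z+s\eps S_m)\,ds
\]
and
\[
\Phi_0(V)=\sum_{m\text{ silent}}\lambda_m^\eps\mathrm e^{D_mV}-\sum_{m\in\mathcal M}\lambda_m^\eps,\qquad
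\Phi_o(V)=\log\sum_{m\in o}\lambda_m^\eps\mathrm e^{D_mV}\quad(o\ne0).
\]
On functions $\mathrm e^{V/\eps}$, the operator $\exp(\tau L_0)$ acts by solving $\partial_\tau V=\Phi_0(V)$. The operator $\eps L_o$ acts by $V\mapsto V+\eps\Phi_o(V)$.

Fix a word $o_1\cdots o_q$, repeat each nonzero letter $o_j$ a total of $k_j$ times, and apply the operators from right to left, starting from $V=0$. The formulas above show that the coefficients of $V=\eps\log Z$ are analytic at $\eps=0$ when $z>0$. We expand them in powers of $\eps$.

All values of the $k_j$ are described by a single formal power series in $(\eps,\tau_1,\dots,\tau_q)$, with zero constant term and coefficients analytic in $z>0$. Indeed, for $o_j\ne0$ the difference equation
\[
V|_{\tau_j\mapsto\tau_j+\eps}-V=\eps\Phi_{o_j}(V)
\]
is equivalent to
\[
\partial_{\tau_j}V=\mathsf B(\eps\partial_{\tau_j})\Phi_{o_j}(V),\qquad\mathsf B(s)=\frac{s}{\mathrm e^s-1}.
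\]
The terms of total degree at most $r$ on the right depend only on the terms of $V$ of degree at most $r$. The equation therefore has a unique formal solution with a prescribed value at $\tau_j=0$. Substituting $\tau_j=k_j\eps$ gives the $k_j$th iterate.

Deleting a letter amounts to setting its $\tau_j$ to zero. The hypothesis thus says that the series $V+V_{\setminus\mathsf{ab}}-V_{\setminus\mathsf a}-V_{\setminus\mathsf b}$ vanishes under every such substitution. Each homogeneous part is a polynomial in $(\eps,\tau)$, so the series is zero. Now put $\eps=0$. The defining equations become Hamilton--Jacobi equations with analytic Hamiltonians, and $V$ becomes the Taylor series of their successive local analytic solutions. Those solutions therefore satisfy the same identity.

Suppose all parameters are positive. Write $z_i=h_i^{-1}+\xi_i$ and $c_m=v_m\prod_ih_i^{\alpha_{im}}$. The Hamiltonians become $H_0,H_e,\ell_a,\ell_b$, up to additive constants that cancel in the identity. By the method of characteristics, $V$ at $\xi=0$ is the action for a step control whose $j$th step uses only the component $o_j$ and has integral $\tau_j$. Hence
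\begin{equation}\label{additive}
\mathcal A(\eta,\theta)+\mathcal A(0,0)=\mathcal A(\eta,0)+\mathcal A(0,\theta)
\end{equation}
for step controls with one active component at a time. This holds first for small $\tau_j$, and then throughout the ball by analyticity.

Every control in a smaller ball is a weak-$*$ limit of such step controls. Along the approximating sequence, the solutions of \eqref{bvp} converge uniformly, by the Arzel\`a--Ascoli theorem and uniqueness. The actions then converge as well. So \eqref{additive} holds for all small controls, and by continuity for all parameters. Differentiating it proves the lemma.
\end{proof}

Uncoupled terminals remain uncoupled when a reaction or a class is deleted: set $v_m=0$, or $\varpi_m=0$, or $v_e=n_e=0$. They also remain uncoupled when a species $i$ is erased from all reactions and terminals, since $h_i=0$ forces $p_i\equiv0$. The next lemma gives one more reduction.

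\begin{lemma}\label{cut}
Let $\ell,\ell'$ be uncoupled, let $m\ne m'$ belong to a class $e$, and let $\ell''=(\alpha_{m'}-\alpha_m,\,S_{m'}-S_m)$. In the network with the reactions of $e$ deleted, at least one of the pairs $\ell,\ell''$ and $\ell'',\ell'$ is uncoupled.
\end{lemma}

\begin{proof}
Differentiating $\partial_\eta\partial_\theta\mathcal A=0$ in $n_e$ gives $\partial_\eta\partial_\theta H_e(\xi(t),p(t))=0$ for all $t$. Set $v_e=n_e=0$. Then $(\xi,p)$ solves the system for the smaller network, and does not depend on the probability vector on $e$. Give $m$ and $m'$ the probabilities $1-\varpi$ and $\varpi$. Then
\[
H_e=\ell_m+\log(1-\varpi+\varpi\mathrm e^{\ell''}),
\]
where $\ell_m$ is the terminal $(\alpha_m,S_m)$. Along the solution we obtain
\[
\partial_\eta\partial_\theta\ell_m+q\,\partial_\eta\partial_\theta\ell''+q(1-q)\,\partial_\eta\ell''\,\partial_\theta\ell''=0,
\qquad q=\frac{\varpi\mathrm e^{\ell''}}{1-\varpi+\varpi\mathrm e^{\ell''}} .
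\]
As $\varpi$ varies, $q$ takes every value in $[0,1]$. Hence $\partial_\eta\ell''\,\partial_\theta\ell''=0$.

At $t=1/2$ both factors are analytic in the parameters, controls and directions, so one of them vanishes identically. The system is invariant under piecewise linear changes of time, with the controls transformed as densities. The same factor therefore vanishes identically at every $t\in(0,1)$.
\end{proof}

\subsection{Proof of Theorem \ref{complete}: absence of cancellation}

Add two terminals $\ell,\ell'$ to $\Gma$ as vertices. A terminal $(y,\nu)$ has the parent $i$ if $y_i\ne0$, and the child $i$ if $\nu_i\ne0$. A \emph{route} is a walk
\[
\ell=z_0,\ i_1,\ z_1,\ \dots,\ i_L,\ z_L=\ell'
\]
with the following properties.
\begin{itemize}
\item The $i_r$ are species, and $z_1,\dots,z_{L-1}$ are noise or timing vertices. Repetitions are allowed.
\item Each species is passed either \emph{leftward}, $z_{r-1}\leftarrow i_r\leftarrow z_r$, or \emph{rightward}, $z_{r-1}\to i_r\to z_r$.
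\item At no visit to a noise vertex do both edges point into it.
\end{itemize}
Since $a$ and $b$ are connected, there is a route from $\ell_a$ to $\ell_b$. By Lemmas \ref{short} and \ref{wkb}, the following proposition completes the proof of Theorem \ref{complete}.

\begin{proposition}
Terminals joined by a route are not uncoupled.
\end{proposition}

\begin{proof}
Among all networks, schemes and pairs of terminals, take a counterexample with the smallest total number of species and reactions. The argument has five parts.

\medskip\noindent\textbf{(I) Every route visits every vertex.}
If a route avoids a species, a silent reaction, or all vertices of a class, we can delete that object and obtain a smaller counterexample. It remains to exclude a route that visits exactly one of $T_e$ and $C_e$, where $|e|\ge2$. Let $i$ be the species just before the first such visit, and $i'$ the species just after the last.

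Suppose the vertex visited is $T_e$ and some reaction in $e$ has both $i$ and $i'$ as reactants. Remove the part of the route between the first and last visits, and delete the other reactions of $e$. This again gives a smaller counterexample.

In every other case, the edge between $i$ and the visited vertex corresponds to a nonconstant function on $e$. That function is $m\mapsto\alpha_{im}$ if the edge leaves $i$, and $m\mapsto S_{im}$ if it enters $i$. The same is true for $i'$. For any two nonconstant functions on a set, there is a pair of points at which both take different values. Choose such a pair $m,m'$, and form $\ell''$ as in Lemma \ref{cut}. In the network without $e$, the initial part of the route joins $\ell$ to $\ell''$, and the final part joins $\ell''$ to $\ell'$. One of these pairs is uncoupled, contrary to minimality.

\medskip\noindent\textbf{(II) Decomposition into treks.}
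A shortest route visits each timing vertex exactly once. List them in that order as $\sigma_1,\dots,\sigma_k$, and put $\sigma_0=\ell$ and $\sigma_{k+1}=\ell'$.

Cutting any route at its timing vertices divides it into \emph{treks}, in the terminology of \cite{STD}. A trek consists of two directed paths, its left and right \emph{legs}, that start from a common \emph{top}. The top is a noise vertex, or is $\ell$ with trivial left leg, or is $\ell'$ with trivial right leg. Terminals are never interior vertices of paths. Conversely, any succession of treks leading from $\ell$ to $\ell'$ through timing vertices is a route. Call a trek from $\sigma_j$ to $\sigma_{j+1}$ a \emph{$j$-trek}.

By (I), there is no trek from $\sigma_j$ to $\sigma_{j'}$ with $j'\ge j+2$. This has two consequences.
\begin{enumerate}
\item[(a)] Every route contains a $j$-trek for each $j=0,\dots,k$.
\item[(b)] A species or noise vertex with directed paths to both $\sigma_j$ and $\sigma_{j+1}$ lies on no $j'$-trek with $j'\ne j$. Otherwise the top of that trek would be the top of a trek skipping an index.
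\end{enumerate}

Give the species, silent reactions and classes positive weights $\omega$ that are linearly independent over $\mathbb Q$. Both $T_e$ and $C_e$ receive the weight of $e$. The weight of a walk is the sum over its interior vertices, with multiplicity. The lightest directed path between two vertices is unique, because its weight determines its vertices and their distances from the start determine their order. So a lightest $j$-trek is determined by its top. Moreover, all lightest $j$-treks have the same vertices with the same multiplicities.

Let $\Gamma_j$ be a lightest $j$-trek with as few species as possible on its left leg. Let $l_j$ and $r_j$ be the numbers of species on its left and right legs. Let $W$ be the route $\Gamma_0\cdots\Gamma_k$.

Suppose that $\Gamma'\ne\Gamma_j$ is another lightest $j$-trek, and let $u$ and $u'$ be the tops of $\Gamma_j$ and $\Gamma'$. Then $u'$ lies on $\Gamma_j$. It cannot lie on the left leg, since $\Gamma'$ would then have a shorter left leg. Thus the right leg of $\Gamma_j$ consists of a path $P$ from $u$ to $u'$, followed by the right leg of $\Gamma'$. Comparing vertices gives a third fact.
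\begin{enumerate}
\item[(c)] The left leg of $\Gamma'$ consists of a path $P'$ from $u'$ to $u$, having the same vertices as $P$, followed by the left leg of $\Gamma_j$. In particular, it contains more than $l_j$ species.
\end{enumerate}

\medskip\noindent\textbf{(III) Ties produce feedback.}
Call $j$ \emph{tied} if $j<k$ and the lightest $j$-trek is not unique. Fix a tied $j$ and keep the notation above. Then $u'$ is a noise vertex. Let $P$ begin $u\to i\to m$, where possibly $m=u'$. By (c), both $i$ and $m$ have directed paths to $\sigma_j$ and $\sigma_{j+1}$. Neither lies on the left leg of $\Gamma_j$, since the left leg of $\Gamma'$ has no repeated vertex. Together with (b), this shows that each of $u,i,m$ occurs exactly once in $W$. We claim that
\begin{equation}\label{feedback}
u\rightleftarrows i\rightleftarrows m,\qquad\text{and $i$ is adjacent to no other vertex.}
\end{equation}

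Let $i'\to u$ be the last edge of $P'$, and let $z$ precede $i'$ on $P$. Follow $W$ to $u$, take $u\leftarrow i'\leftarrow z$, and continue along $W$ from $z$. If $i'\ne i$, this route avoids $i$, contrary to (I). Hence $i\to u$. Next let $z\to i$ be the edge of $P'$ entering $i$. Follow $W$ to $u$, take $u\leftarrow i\leftarrow z$, and continue along $W$ from the position of $z$ on $P$. If $z\ne m$, this route avoids $m$. Hence $m\to i$.

Now suppose that $z\notin\{u,m\}$ is adjacent to $i$. By (I), $z$ occurs in $W$.

If $z$ occurs after $m$, follow $W$ to $u$ and then take $u\to i\to z$ or $u\leftarrow i\leftarrow z$, whichever is available. We can continue along $W$ from $z$, unless this makes both edges point into a noise vertex. In that case $z$ lies on the left leg of some $\Gamma_{j'}$ with $j'>j$, and we follow that leg down to $\sigma_{j'}$ and resume $W$ there. Either way the route avoids $m$.

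If $z$ occurs before $u$, use $z\to i\to m$ or $z\leftarrow i\leftarrow m$, and continue along $W$ from $m$. We can reach $z$ along $W$, unless this makes both edges point into a noise vertex. In that case $z$ lies on the right leg of some $\Gamma_{j'}$ with $j'<j$, and we follow $W$ to $\sigma_{j'+1}$ and go back up that leg to $z$. Either way the route avoids $u$. This proves \eqref{feedback}.

By \eqref{feedback}, $i$ is not a parent of a timing vertex, so it is not a reactant of any observed reaction. Thus $m$ is not a choice vertex. It is a silent reaction that has $i$ as a reactant and changes $i$. Call $i$ and $m$ \emph{special}. By (b), the vertices $u,i,m$ lie on no $j'$-trek with $j'\neq j$.

Reset the weights of the special vertices to zero, for all tied $j$. This does not affect the $j$-treks when $j$ is not tied. For tied $j$ we claim:
\begin{enumerate}
\item[(d)] The new lightest $j$-treks are the old ones, with $m$ possibly replaced by $m,i,m,\dots,i,m$.
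\end{enumerate}
By (I), every $j$-trek visits $i$ and $m$. Removing the part of a trek between two visits to a noise vertex leaves a trek. So in a new lightest trek, $u$ occurs at most once, and only $i$ and $m$ occur between the first and last visits to $m$. Remove that part. Now $m$ occurs once, and by \eqref{feedback} so does $i$. The old weight of the resulting trek exceeds its new weight by the old value of $\omega_i+\omega_m$, exactly as for $\Gamma_j$. It is therefore an old lightest trek, and $\Gamma_j$ is a new lightest one. This proves (d).

\medskip\noindent\textbf{(IV) Expansion over routes.}
Take $n_0$ to be a small constant and absorb it into $v$. Thus we may take $n_0=1$, provided that $v$ is small. Let
\[
\dot\xi=\sum_{m\in\mathcal M}S_m\mu_m(\xi),\qquad\xi(0)=0,
\]
and choose $n_e(t)=\mu_e(\xi(t))$. Then $(\xi,0)$ solves \eqref{bvp} with $\eta=\theta=0$.

Let $\chi_m=\nabla\log\rho_m$, with components $\alpha_{im}h_i/(1+h_i\xi_i)$. Write $\mathsf E_e$ and $\operatorname{Cov}_e$ for moments under the probabilities $\mu_m/\mu_e$ on $e$. Differentiate \eqref{bvp} in the direction $\theta\equiv1$. The functions $f=\partial_\theta\xi$ and $g=\partial_\theta p$ satisfy
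\begin{equation}\label{linear}
f=I(Jf+Qg+\nabla_p\ell'),\qquad g=I^*(J^\top g-Rf+\nabla_\xi\ell'),
\end{equation}
where $I\phi(t)=\int_0^t\phi$, $I^*\phi(t)=\int_t^1\phi$, and
\begin{align*}
J&=\sum_{m\text{ silent}}\mu_mS_m\chi_m^\top+\sum_e\mu_e\operatorname{Cov}_e(S,\chi),\\
Q&=\sum_{m\text{ silent}}\mu_mS_mS_m^\top+\sum_e\mu_e\operatorname{Cov}_e(S,S),\\
R&=\sum_e\mu_e(\mathsf E_e\chi)(\mathsf E_e\chi)^\top .
\end{align*}
Since the terminals are uncoupled,
\begin{equation}\label{zero}
\nabla_\xi\ell\cdot f+\nabla_p\ell\cdot g\equiv0 .
\end{equation}

Iterating \eqref{linear} expresses the left side of \eqref{zero} as a sum over routes. A species contributes $I$ when passed leftward and $I^*$ when passed rightward. A noise vertex contributes an entry of its summand in $J$, $J^\top$ or $Q$. A timing vertex contributes an entry of its summand in $-R$. Each visit to a species $i$ carries one factor $h_i$, and each visit to another interior vertex carries one factor $v_m$ or $v_e$. The sum converges absolutely for small $v$.

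Fix positive probability vectors $\varpi$ such that, on each class, any two nonconstant functions among $m\mapsto S_{im}$ and $m\mapsto\alpha_{im}$, $i\in\mathcal V$, have nonzero covariance. This is possible because each such covariance is a nonzero polynomial in $\varpi$. To see this, concentrate $\varpi$ on a pair of points at which both functions take different values.

For nonspecial species, silent reactions and classes, set the corresponding $h$ or $v$ equal to $\delta^{\omega}$. For the special pair of a tied index $j$, set $h_i=1$ and $v_m=\kappa_j$, with $\kappa_j>0$ small. Let $\delta\downarrow0$. For nonspecial species, $1+h_i\xi_i\to1$ uniformly. For the special species of index $j$, property \eqref{feedback} shows that $1+\xi_i$ tends to the solution of
\begin{equation}\label{ode}
\dot\psi=S_{im}\kappa_j\psi^{\alpha},\qquad\psi(0)=1,\qquad\text{where }\alpha=\alpha_{im}\ge1\text{ and }S_{im}\ne0 .
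\end{equation}
Once its power of $\delta$ is removed, every coefficient along a route therefore tends to a nonzero constant. The only exception is that the coefficients at $u$ and $m$ are also multiplied by powers of $\psi$.

The power of $\delta$ attached to a route is its weight. By (a), and because timing vertices have positive weight, the lightest routes are the concatenations of lightest $j$-treks for $j=0,\dots,k$. Divide \eqref{zero} by the lowest power of $\delta$ and let $\delta\downarrow0$. Dominated convergence applies, by comparison with the series of bounds at a fixed small $\delta$. Each summand of $R$ has rank one, so its factors can be assigned to the two adjoining treks. We obtain
\begin{equation}\label{product}
\mathcal K_0\mathcal K_1\cdots\mathcal K_k1=0
\end{equation}
for all small positive $\kappa_j$. Here $\mathcal K_j$ is the sum of the limiting operators of the lightest $j$-treks, acting on $C[0,1]$. It depends on no $\kappa_{j'}$ with $j'\ne j$.

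\medskip\noindent\textbf{(V) The product is not zero.}
Below, $\gamma$ denotes a nonzero constant. By (c),
\[
\mathcal K_k1(s)=\gamma s^{l_k}+O(s^{l_k+1})\qquad(s\downarrow0),
\]
so $\mathcal K_k1\ne0$. If $j<k$ is not tied, then $\mathcal K_j=\gamma I^{l_j}(I^*)^{r_j}$, which is injective.

Let $j$ be tied, and let $\phi\ne0$ be continuous. We show that $\mathcal K_j\phi\ne0$ for some small $\kappa_j$. By (c) and (d), the lightest $j$-treks with only $l_j$ species on the left leg are $\Gamma_j$ and its variants with loops $m\to i\to m$ inserted on the right leg. All the others together contribute $O(s^{l_j+1})$.

The loop has coefficient $S_{im}\kappa_j\alpha\psi^{\alpha-1}=\alpha\dot\psi/\psi$. Summing over the loops between times $0$ and $t$ therefore gives the factor
\[
\exp\int_0^t\alpha\dot\psi/\psi=\psi(t)^\alpha .
\]
The final passage through $m$ gives a nonzero constant times $\kappa_j\psi(t)^{\alpha-1}$. Since $\psi(0)=1$, it follows that
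\begin{equation}\label{moment}
\lim_{s\downarrow0}s^{-l_j}\mathcal K_j\phi(s)=\gamma\kappa_j\int_0^1\psi(t)^{2\alpha-1}\,(I^*)^{r_j-1}\phi(t)\,dt .
\end{equation}
By \eqref{ode},
\[
\psi(t)^{2\alpha-1}=
\begin{cases}
\exp(S_{im}\kappa_jt),&\alpha=1,\\[2pt]
\{1-(\alpha-1)S_{im}\kappa_jt\}^{-(2\alpha-1)/(\alpha-1)},&\alpha\ge2 .
\end{cases}
\]
In both cases every Taylor coefficient in $\kappa_jt$ is nonzero. If \eqref{moment} vanished for all small $\kappa_j>0$, then all moments of $(I^*)^{r_j-1}\phi$ would vanish, and so $\phi=0$.

Choosing the $\kappa_j$ successively, from $j=k-1$ down to $j=0$, we make the left side of \eqref{product} nonzero. This contradiction proves the proposition.
\end{proof}

\end{document}
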